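\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}{{\bfseries Proof.}}{\qed\medskip}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\def\op{\operatorname}
\def\kb{\overline{K}}
\def\kr{K^r}
\def\oo{\mathcal O}
\def\m{\mathfrak m}
\def\aa{\mathfrak a}
\def\g{\Gamma}
\def\t{\vartheta}
\def\sg{\sigma}
\def\dta{\delta}
\def\la{\lambda}
\def\gal{\op{Gal}}
\def\gr{\op{gr}}
\def\inn{\op{in}}
\def\dlog{\op{dlog}}

\title{Minimal purely wild extensions in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we study the mixed characteristic analogue of a theorem of Pop, according to which every minimal purely wild extension of a Henselian field of characteristic $p$ is defined by a $p$-polynomial. We allow valuations of any rank. We show that the analogue holds over all roughly deeply ramified fields, and that it has counterexamples in every degree $p^n\ge5$. For odd $p$, it fails over every discretely valued field, and it characterizes the roughly deeply ramified fields among those having a minimal purely wild extension of degree at least $p^4$.
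\end{abstract}

\maketitle

\section*{Introduction}

Let $(K,v)$ be a Henselian valued field of residue characteristic $p>0$, and let $\kr$ be its maximal tame extension.

A finite extension $L/K$ is \emph{purely wild} if it is linearly disjoint from $\kr$. It is \emph{minimal} if $L\ne K$ and there is no field strictly between $K$ and $L$. Every immediate finite extension is purely wild \cite{KPR}, and every purely wild extension is a tower of minimal ones. It is therefore useful to have simple equations for these extensions.

In any characteristic, we call \emph{$p$-polynomial} a polynomial of the form
\begin{equation}\label{ppol}
X^{p^n}+a_{n-1}X^{p^{n-1}}+\cdots+a_1X^p+a_0X+a.
\end{equation}
A \emph{$p$-generator} of $L/K$ is a primitive element whose minimal polynomial over $K$ is a $p$-polynomial. F. Pop proved that, if $K$ has characteristic $p$, then
\begin{equation}\label{P}
\mbox{every minimal purely wild extension of $K$ has a $p$-generator.}\tag{P}
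\end{equation}
The proof was published by F.-V. Kuhlmann \cite[Theorem 13]{Kadd}, and it depends on the additivity of the Frobenius map. As far as we know, it has remained open what survives of this theorem in mixed characteristic. We believe that the question goes back to \cite{Kadd}.

Some classical facts point to a positive answer. I. Kaplansky found that the pseudo-convergent sequences of algebraic type are governed by $p$-polynomials, whatever the characteristic of $K$ \cite{Kap}. However, the polynomials he attaches to such a sequence need not define a prescribed extension. Also, R. MacKenzie and G. Whaples defined cyclic extensions of degree $p$ of a $p$-adic field by Artin--Schreier equations, except for those of largest ramification \cite{MW}. In higher degree, the minimal wild extensions of $p$-adic fields were parametrized by Kummer theory in \cite{DDM} and \cite{Dal}.

We prove that, in mixed characteristic, the validity of (P) depends on a property of the base field. Following Kuhlmann and A. Rzepka \cite{KR}, we say that $K$ is \emph{roughly deeply ramified} if the Frobenius map of $\oo_K/p\oo_K$ is onto and $v(p)$ is not the least positive value. All perfectoid fields of characteristic zero have this property. Our main result (Theorem \ref{main}) states that
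\begin{equation}\label{equiv}
\mbox{(P) holds}\quad\Longleftrightarrow\quad K\mbox{ is roughly deeply ramified},
\end{equation}
provided that $p$ is odd and $K$ has a minimal purely wild extension of degree at least $p^4$. For odd $p$, every discretely valued $K$ has such extensions, so that (P) fails over $\Q_p$ and its finite extensions. For instance,
\begin{equation}\label{example}
X^{243}+3^{29}X^{78}-3^{42}X-3^{41}
\end{equation}
defines a minimal purely wild extension of $\Q_3$ with no $p$-generator.

The implication from right to left in (\ref{equiv}) holds with no proviso. In Section \ref{secSmall} we deduce it from a bound on the ramification which guarantees the existence of a $p$-generator over any Henselian field. In Section \ref{secDeg} we show that this bound is optimal up to a constant factor in degree $p^n$, $n\ge2$, $p^n\ne4$. We also show that the only degrees in which a $p$-generator always exists are $2$, $3$ and $4$.

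The other implication is proved in Section \ref{secConv}. For $p=2$ we do not prove it, although Section \ref{secDeg} gives counterexamples to (P) for this prime too. Section \ref{secPW} collects the basic facts, and the restrictions that a $p$-generator must satisfy.

\section{Purely wild extensions}\label{secPW}

From now on, $(K,v)$ is Henselian, of characteristic zero and residue characteristic $p>0$. We extend $v$ to an algebraic closure $\kb$, with value group $\g$ and maximal ideal $\m$. We write $\oo_F$ for the valuation ring of a subfield $F\subseteq\kb$. We fix a primitive $p$-th root of unity $\zeta$, and we put
\[
e=v(p),\qquad \mu=\zeta-1.
\]
Thus, $v(\mu)=e/(p-1)$ and $p/\mu^{p-1}\equiv-1 \pmod{\mu}$. We shall often use the formulas
\begin{equation}\label{binom}
v\binom{p^k}{j}=(k-\op{ord}_pj)\,e\qquad(0<j\le p^k),
\end{equation}
\begin{equation}\label{frob}
v\left((x+y)^{p^k}-x^{p^k}-y^{p^k}\right)\ge e+p^k\min\{v(x),v(y)\}.
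\end{equation}

Let $\iota$ be a homomorphism from a finite $\F_p$-vector space to a commutative $\F_p$-algebra. Then $\prod_w(X-\iota(w))$ only involves the monomials $X^{p^i}$. This is well known for finite subgroups of a field, and it follows in general by specialization.

\subsection{Tame extensions}

Let $\gr(F)=\bigoplus_\gamma\gr_\gamma(F)$ be the graded algebra of $v$ on $F$, and let $\inn x$ be the initial form of $x\ne0$. We write $x\sim y$ if $\inn x=\inn y$.

The group $\gal(\kb/\kr)$ is a pro-$p$ group, and it consists of all $\sg\in\gal(\kb/K)$ such that $\sg x\sim x$ for all $x\ne0$. The field $\kr$ has a separably closed residue field, and it contains $\zeta$ and all roots of order prime to $p$ of its elements. If $T/K$ is a finite Galois subextension of $\kr/K$, then $\gal(T/K)$ acts faithfully on $\gr(T)$. See \cite[Chapter 5]{EP} for these facts.

\begin{lemma}\label{dedekind}
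Let $T/K$ be a finite Galois subextension of $\kr/K$, with group $H$. Let $(k_h)_{h\in H}$ be integers, not all divisible by $p$. Then, there exists $y\in T^*$ such that $v\left(\sum_hk_h\,h(y)\right)=v(y)$.

In particular, some $y_0\in\oo_T$ satisfies $\sum_hh(y_0)=1$.
\end{lemma}

\begin{proof}
The maps $y\mapsto\inn h(y)$ are distinct characters of $T^*$ with values in the field of fractions of $\gr(T)$. Hence, they are linearly independent. For the last statement, take all $k_h=1$ and divide $y$ by its trace.
\end{proof}

\subsection{Minimal extensions}

Let $L/K$ be a minimal purely wild extension, of degree $q$. The next lemma is standard (cf. \cite[Section 8]{Kadd}).

\begin{lemma}\label{structure}
There is a finite Galois subextension $T/K$ of $\kr/K$ such that $\zeta\in T$ and $N=LT$ is Galois over $K$. The group $V=\gal(N/T)$ is an $\F_p$-vector space of order $q$, which permutes simply transitively the $K$-embeddings of $L$. The group $H=\gal(N/L)\simeq\gal(T/K)$ acts irreducibly on $V$ by conjugation.
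\end{lemma}

\begin{proof}
The Galois group $G$ of the normal closure of $L/K$ acts faithfully and primitively on the embeddings of $L$. The image $V$ of $\gal(\kb/\kr)$ in $G$ is a normal $p$-subgroup, and it is transitive because $L/K$ is purely wild. The central elements of $V$ of order dividing $p$ form a nontrivial normal subgroup $Z$ of $G$, which is transitive by primitivity. A transitive abelian group is simply transitive and equal to its own centralizer. Hence, $V=Z$, and irreducibility follows from primitivity. We take for $T$ the fixed field of $V$, with $\zeta$ adjoined.
\end{proof}

We keep the notation $T,N,V,H$ and we write $q=p^n$. Note that $\sg x\sim x$ for all $\sg\in V$, $x\in N^*$. In particular,
\begin{equation}\label{norm}
N_{L/K}(x)\sim x^q\quad\mbox{ for all }x\in L^*.
\end{equation}

Any $\t\in L\setminus K$ generates $L$. If $f$ is its minimal polynomial, we denote
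\[
\dta_\sg=\sg\t-\t,\qquad f(\t+Y)=\prod\nolimits_{\sg\in V}(Y-\dta_\sg)=\sum\nolimits_{j=1}^qb_jY^j.
\]

\begin{lemma}\label{krasner}
All $\dta_\sg$ with $\sg\ne1$ have the same value $\omega>v(\t)$, and $\sg\mapsto\dta_\sg$ induces an injective $H$-equivariant homomorphism $V\to\gr_\omega(N)$. Moreover, $v(b_j)\ge(q-j)\omega$. Equality holds for $j=1$, and it does not hold if $j$ is not a power of $p$.
\end{lemma}

\begin{proof}
We have $\dta_{\sg\tau}=\dta_\sg+\sg\dta_\tau$ and $h\dta_\sg=\dta_{h\sg h^{-1}}$ for $h\in H$. Hence, all sets $\{\sg\mid v(\dta_\sg)\ge\gamma\}$ are submodules of $V$, and they are equal to $\{1\}$ or $V$. Additivity follows from $\sg\dta_\tau\sim\dta_\tau$. The claims on $b_j$ follow, because the classes of the $\dta_\sg$ in $\gr_\omega(N)$ form a group.
\end{proof}

We define $r(\t)=\omega-v(\t)>0$.

\subsection{Restrictions on $p$-generators}

In this subsection, we assume that $f$ has the form (\ref{ppol}), and we put $a_n=1$, $r=r(\t)$. The following bound has no counterpart in characteristic $p$.

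\begin{lemma}\label{bound}
If $p$ is odd, then $r<\dfrac{pe}{(p-2)q}$. If $p=2$ and $q\ge4$, then $r<\dfrac{8e}q$.
\end{lemma}

\begin{proof}
If $q/p<j<q$, then $b_j=\binom qj\t^{q-j}$ and $j$ is not a power of $p$. By Lemma \ref{krasner}, $(q-j)r<v\binom qj$. Apply (\ref{binom}) to $j=2q/p$ if $p$ is odd, and to $j=3q/4$ if $p=2$.
\end{proof}

\begin{lemma}\label{low}
Suppose that $p$ is odd and $n\ge4$. Then,
\[
v(b_1-a_0)>(q-1)\omega+e/q,\qquad v(b_p-a_1)>(q-p)\omega+e/q.
\]
In particular, $v(a_0)=(q-1)\omega$.
\end{lemma}

\begin{proof}
After dividing $\t$ by an element of $\kb$, we may assume $\omega=0$. Let $w_k=v(p^ka_k\t^{p^k})$. In the sum
\[
b_{p^i}=\sum\nolimits_{k\ge i}a_k\binom{p^k}{p^i}\t^{p^k-p^i},
\]
the $k$-th term has value $w_k-ie+p^ir$. Since $v(b_{p^i})\ge0$, descending induction shows that $w_i\ge\min_{k\ge i}\{ke-p^kr\}$. Therefore,
\[
v(b_{p^i}-a_i)\ge\min\nolimits_{k>i}\left\{(k-i)e-(p^k-p^i)r\right\}.
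\]
Take $i\in\{0,1\}$. By Lemma \ref{bound}, $r<3e/q$. The term with $k=n$ is at least $3e-(q-1)r>3e/q$. The other terms are at least $e-(q/p-1)r>3e/q$.
\end{proof}

\section{Extensions with small ramification}\label{secSmall}

We keep the notation of Lemma \ref{structure}. By Kummer theory, $N/T$ is generated by $p$-th roots.\medskip

\noindent{\bf Definition. }{\it We say that $L/K$ has \textbf{small ramification} if there exists $\eta\in N\setminus T$ such that $\eta^p\in T$ and}
\[
v(\eta-1)>\frac e{p-1}-\frac{e}{\max\{q,2p-2\}}.
\]

For $n\ge2$, the maximum is equal to $q$. Suppose that $\eta$ is as above, and write $v(\eta-1)=v(\mu)-\la$. Some $\sg\in V$ satisfies $v(\sg\eta-\eta)=v(\mu)$, so that $\la>0$. Thus,
\begin{equation}\label{lambda}
0<q\la<e,\qquad 2\la<v(\mu).
\end{equation}

\subsection{Approximate Artin--Schreier elements}

As in the classical case of degree $p$ (cf. \cite{MW}), we replace Kummer generators with elements that nearly satisfy Artin--Schreier equations.

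For $x,x'\in N$, we write $x\approx x'$ if $x-x'$ belongs to the $\oo_T$-module $T+(\m\cap N)$. The group $H$ acts irreducibly on $V^*=\op{Hom}(V,\F_p)$ by $(h\chi)(\sg)=\chi(h^{-1}\sg h)$.

\begin{lemma}\label{AS}
There are elements $x_\chi\in N$ of value at least $-\la$, for $\chi\in V^*$, such that
\begin{enumerate}
\item[(a)] \ $x_{\chi+\chi'}\approx x_\chi+x_{\chi'}$, and $h(x_\chi)\approx x_{h\chi}$ for all $h\in H$.
\item[(b)] \ $x_\chi^{p^j}\approx x_\chi$ for $0\le j\le n$.
\item[(c)] \ For all $\sg\in V$, the residue of $\sg x_\chi-x_\chi$ is $\chi(\sg)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the multiplicative group
\[
\mathcal W=\{\eta\in N\mid \eta^p\in T,\ v(\eta-1)\ge v(\mu)-\la\}.
\]
Each $\eta\in\mathcal W$ has a character $\chi\in V^*$, given by $\sg\eta=\zeta^{\chi(\sg)}\eta$. This defines a homomorphism $\mathcal W\to V^*$ with kernel $\mathcal W\cap T$. If $h\zeta=\zeta^k$, then $h\eta$ has character $k\cdot h\chi$. Hence, the image is a nonzero submodule, and the homomorphism is onto.

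Let $x(\eta)=(\eta-1)/\mu$. Define $x_\chi=x(\eta)$ for any $\eta$ with character $\chi$; then (c) is clear. By (\ref{lambda}),
\[
x(\eta\eta')-x(\eta)-x(\eta')=\mu\, x(\eta)x(\eta')\in\m.
\]
Thus, up to $\approx$, the element $x_\chi$ does not depend on the choice of $\eta$ and is additive in $\chi$. We have $h(x(\eta))=(\mu/h\mu)\,x(h\eta)$, where $h\mu/\mu\equiv k\pmod \mu$ and $\mu\,x(h\eta)\in\m$. This proves (a).

Let $x=x_\chi$. Since $(1+\mu x)^p\in T$, we have
\[
x^p+\sum\nolimits_{i=1}^{p-1}\binom pi\mu^{i-p}x^i\in T.
\]
The term with $i=1$ is congruent to $-x$ modulo $\m$. Those with $i\ge2$ have value at least $(i-1)v(\mu)-i\la>0$. Hence, $x^p=x+u+z$ with $u\in T$, $z\in\m$, and necessarily $v(u)\ge-p\la$. Raising this equality to the power $p^{j-1}$, we get $x^{p^j}\approx x^{p^{j-1}}$ for $1\le j\le n$, by (\ref{frob}) and (\ref{lambda}).
\end{proof}

\subsection{Construction of a $p$-generator}

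Fix a nonzero $\chi\in V^*$. For $k\in\F_p$, let $[k]\in\{0,\dots,p-1\}$ be its representative. Given $y\in T^*$, define
\[
\iota(\sg)=\sum\nolimits_{h\in H}[(h\chi)(\sg)]\,h(y),\qquad\sg\in V.
\]
The map $\iota$ is $H$-equivariant, and it is additive modulo $py\,\oo_T$. By Lemma \ref{dedekind}, we may choose $y$ so that $v(\iota(\sg))=v(y)$ for some $\sg$. Since $V$ is irreducible, this equality holds then for all $\sg\ne1$.

The polynomial $\prod_\sg(X-\iota(\sg))$ belongs to $K[X]$. Let $A$ be the sum of its terms whose degree is a power of $p$. Then,
\begin{equation}\label{Atilde}
\tilde A(X):=y^{-q}A(yX)\equiv\prod\nolimits_{\sg\in V}\left(X-\iota(\sg)/y\right)\pmod{p\,\oo_T[X]}.
\end{equation}
In particular, $\tilde A\in\oo_T[X]$ has a separable reduction.

\begin{theorem}\label{small}
Every minimal purely wild extension with small ramification has a $p$-generator.
\end{theorem}

\begin{proof}
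Consider $\t=\sum_hh(yx_\chi)\in L$, so that $v(\t/y)\ge-\la$. Let $\sg_1,\dots,\sg_n$ be a basis of $V$, with dual basis $\chi_1,\dots,\chi_n$. By Lemma \ref{AS}(a),
\begin{equation}\label{theta}
\t/y=\sum\nolimits_ic_ix_{\chi_i}+t+z,\qquad c_i=\iota(\sg_i)/y,\quad t\in T,\quad z\in\m.
\end{equation}
All summands have value at least $-\la$. By (\ref{frob}) and (\ref{lambda}), $\tilde A$ is additive modulo $\m$ on such elements. By Lemma \ref{AS}(b), $\tilde A(c_ix_{\chi_i})\approx\tilde A(c_i)x_{\chi_i}$. The last element has value at least $e-\la>0$, by (\ref{Atilde}). Therefore, $\tilde A(\t/y)\approx0$; that is,
\[
A(\t)=t'+z',\qquad t'\in T,\quad v(z')>qv(y).
\]

Take $y_0$ as in Lemma \ref{dedekind}. The map $x\mapsto\sum_hh(y_0x)$ fixes $L$, sends $T$ to $K$, and does not decrease values. Applying it to the last equality, we find $a\in K$ such that the $p$-polynomial $f=A-a\in K[X]$ satisfies $v(f(\t))>qv(y)$. By (\ref{binom}) and (\ref{lambda}),
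\[
y^{-q}f(\t+yY)\equiv\tilde A(Y)\pmod{\m[Y]}.
\]
Hence, $f$ has exactly one root $\t'\in\kb$ with $v(\t'-\t)>v(y)$. By uniqueness, $\t'\in L$.

Finally, (\ref{theta}) and Lemma \ref{AS}(c) show that $v(\sg_1\t-\t)=v(y)$. Thus, $\sg_1\t'\ne\t'$, and $L=K(\t')$ by minimality. Since $\deg f=q$, it is the minimal polynomial of $\t'$.
\end{proof}

\subsection{Roughly deeply ramified fields}

We use the following result from \cite{KR}: every algebraic extension of a roughly deeply ramified field is roughly deeply ramified.

\begin{theorem}\label{rdr}
If $K$ is roughly deeply ramified, then {\rm (P)} holds.
\end{theorem}

\begin{proof}
Let $W\subseteq T^*/T^{*p}$ be the Kummer group of $N/T$. It is an irreducible $H$-module, isomorphic to $\op{Hom}(V,\mu_p)$. The valuation induces an equivariant map $W\to vT/pvT$, and $H$ acts trivially on the target.

If this map is nonzero, then $W$ is the trivial module and $V\simeq\mu_p$. The embeddings of $L$ form then a $\mu_p$-torsor over $K$. By Kummer theory, $L=K(t^{1/p})$ for some $t\in K$, and $t^{1/p}$ is a $p$-generator.

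Otherwise, some nontrivial class in $W$ contains a unit $t$. Since $T$ is roughly deeply ramified, we may assume $t=1+z$ with $v(z)\ge e$.

All values in $vT\cap[0,2e)$ belong to $pvT$. Indeed, this is clear for values in $[0,e)$, and $e$ is the sum of two of them. Thus, if $v(z)<pe/(p-1)$, there exists $w\in T$ such that $v(z/w^p-1)\ge e$. Then,
\[
v\left(t/(1+w)^p-1\right)\ge e+v(z)/p.
\]
Replacing $t$ with $t/(1+w)^p$, the difference $pe/(p-1)-v(t-1)$ gets divided by at least $p$, or it ceases to be positive. After finitely many steps, it is smaller than $e/(2q)$.

Let $\eta^p=t$. The elements $\zeta^k\eta-1$ are conjugate over $T$, so that $v(\eta-1)=v(t-1)/p$. Hence, $L/K$ has small ramification, and Theorem \ref{small} applies.
\end{proof}

\section{Counterexamples in every degree}\label{secDeg}

Let $q=p^n$ and $H=\F_q^*$. Take a finite extension $K_0/\Q_p(\zeta)$, and let $T$ be the completion of $K_0(x_h\mid h\in H)$ for the Gauss valuation. Let $H$ permute the variables by translation, and let $K=T^H$. Then, $K$ is a complete discretely valued field, and $T/K$ is unramified with group $H$.

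Let $W\subseteq T^*/T^{*p}$ be an irreducible submodule of order $q$. Suppose that $N=T(W^{1/p})$ has a purely inseparable residue extension of degree $q$ over $T$. The extension $N/K$ is Galois, and $V=\gal(N/T)$ has a complement in $\gal(N/K)$ because $p\nmid\#H$. The fixed field $L$ of a complement is a minimal purely wild extension of $K$, of degree $q$.

\subsection{Composite degree}

\begin{proposition}\label{composite}
Suppose $n\ge2$ and $q\ne4$. Let $\la=pe/((p-2)q)$ if $p$ is odd, and $\la=8e/q$ if $p=2$. Then, $K_0$ and $W$ can be chosen so that $L/K$ has no $p$-generator, and $v(\eta-1)\ge v(\mu)-\la$ for some $\eta\in N\setminus T$ with $\eta^p\in T$.
\end{proposition}

\begin{proof}
Our hypotheses imply $\la\le v(\mu)$. Take $K_0$ containing an element $c$ of value $v(\mu)-\la$. Let $\eta_h^p=1+c^px_h$ and $z_h=(\eta_h-1)/c$. Since $v(p/c^{p-1})>0$, each $z_h$ is integral and $z_h^p\equiv x_h\pmod\m$.

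Hence, $N'=T(\eta_h\mid h\in H)$ has a purely inseparable residue extension of degree $p^{\#H}=[N':T]$. The monomials in the $z_h$ with exponents less than $p$ form an $\oo_T$-basis of $\oo_{N'}$. For $\sg\in\gal(N'/T)$ we have $v(\sg z_h-z_h)\ge\la$, so that
\[
v(\sg x-x)\ge v(x)+\la\quad\mbox{ for all }x\in N'.
\]
The Kummer group of $N'/T$ is the regular representation $\F_p[H]$. We take for $W$ a submodule isomorphic to $\F_q$. Then, $r(\t)\ge\la$ for all $\t\in L\setminus K$, and no $\t$ is a $p$-generator, by Lemma \ref{bound}. We may take for $\eta$ a suitable monomial in the $\eta_h$.
\end{proof}

Thus, in these degrees, the bound $e/q$ in the definition of small ramification cannot be improved by a factor larger than $p/(p-2)$, or larger than $8$ if $p=2$.

\subsection{Prime degree}

Suppose $q=p\ge5$, and take $K_0=\Q_p(\zeta)$. The residue field of $T$ is $k=\F_p(x_h\mid h\in H)$. We denote by $u$ both the element $\prod_hx_h^{[h]}\in T$ and its residue. Modulo $p$-th powers, $h(u)$ is the power of $u$ with exponent $h^{-1}$. Let $W$ be generated by $u$, so that $N=T(\eta)$ with $\eta^p=u$.

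\begin{proposition}\label{prime}
This extension $L/K$ has no $p$-generator.
\end{proposition}

\begin{proof}
Suppose that $\t$ is a $p$-generator, with minimal polynomial $f=X^p+a_0X+a$. The value groups of $K$ and $N$ are both generated by $v(\mu)$. Hence, we may assume that $\t$ is a unit, and Lemma \ref{bound} forces $r(\t)=v(\mu)$.

Write the residue of $\t$ as $y=\sum_{i<p}c_i\bar\eta^i$ with $c_i\in k$. If $\sg\eta=\zeta\eta$, then the residue of $(\sg\t-\t)/\mu$ is $w=\sum_i ic_i\bar\eta^i\ne0$. We divide the equality
\[
p\t^{p-1}+a_0=f'(\t)=\prod\nolimits_{0<j<p}(\t-\sg^j\t)
\]
by $-\mu^{p-1}$ and we take residues. We get $y^{p-1}+\alpha=w^{p-1}$ for some $\alpha\in k$.

Put $Y=y^p$ and $Z=w^p$. These elements belong to $k$, and $Y$ is fixed by $H$, by (\ref{norm}). From $Y=\sum_ic_i^pu^i$ we deduce
\[
\dlog u=dY/Z\ \mbox{ in }\Omega_{k/\F_p},\qquad Z^{p-1}=Y^{p-1}+\alpha^p.
\]
If $\alpha=0$, then $Z=jY$ for some $j\in\F_p^*$, and $u^j/Y$ is a $p$-th power. This is impossible, because the class of $u$ in $k^*/k^{*p}$ is not fixed by $H$.

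Thus, $\alpha\ne0$. For $t=Y/Z$ we have $Z^{p-1}(1-t^{p-1})=\alpha^p$, so that $\dlog Z=\dlog(1-t^{p-1})$. Therefore,
\[
\dlog u=dt+t\dlog Z=\frac{dt}{1-t^{p-1}}=\sum\nolimits_{j\in\F_p^*}j\dlog(t-j).
\]
Write $t=P/Q$ with coprime polynomials $P,Q$. Since $\sum_jj=0$, the monomial $u$ is equal to $\prod_j(P-jQ)^{[j]}$ up to a $p$-th power. The factors $P-jQ$ are pairwise coprime. Hence, $P-jQ=M_jR_j^p$ for some polynomials $R_j$ and some pairwise coprime monomials $M_j$ with exponents less than $p$.

Any three of the $p-1\ge4$ polynomials $P-jQ$ satisfy an $\F_p$-linear relation with three nonzero coefficients. The monomials with exponents less than $p$ are linearly independent over $k^p$. Thus, all $M_j$ coincide, and they are equal to $1$. Then, $u$ is a $p$-th power in $k$, which is false.
\end{proof}

In degree $q\le4$, every primitive element of trace zero is a $p$-generator. Together with the two propositions, this determines the degrees in which (P) always holds.

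\begin{theorem}\label{degrees}
Let $q>1$ be a power of $p$. Every minimal purely wild extension of degree $q$, of every Henselian field of mixed characteristic $(0,p)$, has a $p$-generator if and only if $q\le4$.
\end{theorem}

\section{Fields that are not roughly deeply ramified}\label{secConv}

We return to an arbitrary $(K,v)$. Throughout this section,
\[
p\mbox{ is odd},\qquad q=p^n\mbox{ with }n\ge4,\qquad E=\kr,\qquad \tau=\frac e{4pq^2},\qquad\Delta=q\tau.
\]

\subsection{Elements far from the $p$-th powers}\mbox{}\medskip

\noindent{\bf Definition. }{\it An element $a\in F^*$ is \textbf{far} in the field $F$ if $v(a-c^p)\le v(a)+\tau$ for all $c\in F$.}\medskip

This property is preserved under multiplication by elements of $F^{*p}$.

\begin{lemma}\label{fartame}
If $a$ is far in $K$, then it is far in $E$.
\end{lemma}

\begin{proof}
Suppose $v(a-c^p)>v(a)+\tau$, where $c$ lies in a finite Galois subextension $T/K$ of $E/K$. All conjugates $hc$ satisfy the same inequality, and (\ref{frob}) gives $v(hc-c)>v(c)+\tau/p$. With $y_0$ as in Lemma \ref{dedekind}, the element $c'=\sum_hh(y_0c)\in K$ satisfies $v(c'-c)>v(c)+\tau/p$. Hence, $v(a-(c')^p)>v(a)+\tau$, a contradiction.
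\end{proof}

\begin{lemma}\label{orth}
Let $a$ be far in $E$, and suppose that $\pi\in\kb$ satisfies $v(\pi^q/a-1)>\Delta$. Then, $[E(\pi):E]\ge q$, and for all $t_0,\dots,t_{q-1}\in E$ we have
\[
v\left(\sum\nolimits_kt_k\pi^k\right)\le\min\nolimits_k\left\{v(t_k\pi^k)\right\}+\Delta.
\]
\end{lemma}

\begin{proof}
Suppose that some $\alpha$ with $v(\alpha^q/a-1)>\Delta$ has degree $p^jl<q$ over $E$, where $p\nmid l$. Let $c\in E$ be its norm, and let $z=c^{q/p^j}/a^l$. Taking the product over the conjugates of $\alpha$, we get $v(z^{p^j}-1)>\Delta$. By (\ref{frob}), $v(z-1)>\tau$. Now, $c^{q/p^j}$ is a $p$-th power. Raising $z$ to an exponent inverse to $l$ modulo $p$, we contradict the fact that $a$ is far.

This proves the first statement. It also shows that every root $\alpha$ of a nonzero $\varphi=\sum_{k<q}t_kX^k$ satisfies $v(\pi-\alpha)\le\min\{v(\pi),v(\alpha)\}+\tau$; otherwise, $v(\alpha^q/\pi^q-1)>\Delta$. The inequality follows by factoring $\varphi$ over $\kb$.
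\end{proof}

\subsection{Perturbed $p$-polynomials}

Let $A\in K[X]$ be a $p$-polynomial of degree $q$ with $A(0)=0$. Let $\rho\in E^*$ be such that $\tilde A=\rho^{-q}A(\rho X)$ has integral coefficients and a separable reduction. Consider the classes in $\gr_{v(\rho)}(E)$ of the elements $\rho z$, where the residue of $z$ is a root of this reduction. They form an $\F_p$-vector space $V(A)$ of order $q$. Since they are the roots of a polynomial over $\gr(K)$, the group $\gal(E/K)$ acts on $V(A)$.\medskip

\noindent{\bf Definition. }{\it The pair $(A,\rho)$ is \textbf{primitive} if $V(A)$ is an irreducible module.}\medskip

We perturb $A$ by a single monomial. The obstruction that we obtain is close in spirit to the indices of inseparability of local fields \cite{Hei}.

\begin{proposition}\label{perturb}
Let $(A,\rho)$ be primitive, and consider
\[
g=A+\beta X^m-a,\qquad a,\beta\in K^*,\quad p<m<q,\quad\op{ord}_pm=1.
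\]
Put $U=qv(\rho)-v(a)$ and $s=qv(\rho)-v(\beta)-mv(a)/q$. Suppose that $a$ is far in $K$ and
\begin{equation}\label{window}
\left(1+\frac1{2p}\right)e\le U\le\left(1+\frac1p\right)e,\qquad\left(p+\frac1{2p}\right)e\le qs<pU.
\end{equation}
Then, $g$ is irreducible and defines a minimal purely wild extension $L/K$ with no $p$-generator.
\end{proposition}

\begin{proof}
Let $\rho\pi$ be a root of $g$, and let $L=K(\rho\pi)$, $N=E(\pi)$. Thus, $\pi$ is a root of
\[
\tilde g=\tilde A+\tilde\beta X^m-\tilde a,\qquad\tilde\beta=\beta\rho^{m-q},\quad\tilde a=a\rho^{-q}.
\]
Put $r_0=U/q$ and $\theta=pr_0-s$. By (\ref{window}),
\begin{equation}\label{numbers}
0<\theta,\qquad\theta+2\Delta\le e/q<r_0,\qquad s\ge pe/q+2\Delta.
\end{equation}
The Newton polygon of $\tilde g$ gives $v(\pi)=-r_0$. Hence, $v(\tilde\beta\pi^m)=-s$ and $v(\pi^q/\tilde a-1)\ge U-U/p>\Delta$. By Lemmas \ref{fartame} and \ref{orth}, $g$ is irreducible over $E$. In particular, $L/K$ is purely wild.\medskip

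\emph{The roots of $g$.} Write $\tilde g(\pi+Z)=\sum_jc_jZ^j$, and $\tilde A=\sum_i\alpha_iX^{p^i}$. For $0<j<p^i$, the monomial $\alpha_iX^{p^i}$ contributes to $c_j$ a term of value at least
\[
(i-\op{ord}_pj)e-(p^i-j)r_0.
\]
This value is at least $\min\{e-(1-1/p)U,\,2e-U\}>0$. If $j\in\{1,p\}$, then it is at least $\min\{e-U/p,\,3e-U\}>e/q$.

The monomial $\tilde\beta X^m$ contributes $\binom mj\tilde\beta\pi^{m-j}$. For $0<j<p$, this term has value at least $e-s>e/q$. For $j\ge p$ it has value at least $\theta$, and for $j=p$ it has value exactly $\theta$.

Thus, $\tilde g(\pi+Z)\equiv\tilde A(Z)\pmod{\m[Z]}$. Moreover, consider the ideal
\[
\aa=\{x\in N\mid v(x)>\theta+\Delta\}\subseteq\oo_N.
\]
By (\ref{numbers}), it contains all elements of value at least $e/q$, so that
\begin{equation}\label{cp}
c_1\equiv\alpha_0,\qquad c_p\equiv\alpha_1+\binom mp\tilde\beta\pi^{m-p}\pmod\aa.
\end{equation}

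By Hensel's lemma, $\tilde g$ splits in $N$. Let $V=\gal(N/E)$ and $d_\sg=\sg\pi-\pi$. The $d_\sg$ are integral, with pairwise distinct residues. The map $\sg\mapsto\rho d_\sg$ induces an isomorphism $V\to V(A)$, which is equivariant for $\gal(N/L)\simeq\gal(E/K)$. A field $L'$ between $K$ and $L$ determines a submodule $\gal(N/L'E)$ of $V$, of order $[L:L']$. Since $V(A)$ is irreducible, $L/K$ is minimal.\medskip

\emph{The action of $V$ modulo $\aa$.} Every $x\in N^*$ is equal to $\varphi(\pi)$ for some $\varphi\in E[X]$ of degree less than $q$. Let $\varphi_j$ be the coefficient of $Z^j$ in $\varphi(\pi+Z)$. By Lemma \ref{orth},
\begin{equation}\label{taylor}
\sg x-x=\sum\nolimits_{0<j<q}\varphi_jd_\sg^j,\qquad v(\varphi_j)\ge v(x)-\Delta+jr_0.
\end{equation}
Since $r_0-\Delta>\theta+\Delta$, we get
\begin{equation}\label{trivial}
\sg x/x\in1+\aa\quad\mbox{ for all }\sg\in V,\ x\in N^*.
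\end{equation}
Let $R$ be the image of $\oo_E$ in $\oo_N/\aa$. Lemma \ref{orth} shows that $v\bigl(\binom mp\tilde\beta\pi^{m-p}-t\bigr)\le\theta+\Delta$ for all $t\in E$. Hence, by (\ref{cp}), the class of $c_1$ is a unit of $R$, while \emph{the class of $c_p$ does not belong to $R$}.\medskip

\emph{There is no $p$-generator.} Suppose that $\t$ is a $p$-generator of $L/K$, with minimal polynomial (\ref{ppol}). Let us divide $\t$ by a $(q-1)$-th root of its coefficient $a_0$; this root belongs to $E$. By Lemmas \ref{krasner}, \ref{bound} and \ref{low}, the resulting element $\t\in N$ has the following properties.
\begin{itemize}
\item The elements $\dta_\sg=\sg\t-\t$ are units for all $\sg\ne1$.
\item $v(\t)>-pe/q$.
\item The coefficients $b_1$, $b_p$ of $\prod_\sg(Y-\dta_\sg)$ have classes in $R$, and $b_1$ is a unit.
\end{itemize}

Apply (\ref{taylor}) to $x=\t$, and let $\Phi=\sum_{0<j<q}\varphi_jZ^j$. We have $\Phi(d_\sg)=\dta_\sg$ for the $q$ nodes $d_\sg$, whose differences are units. By interpolation, $\Phi\in\oo_N[Z]$. For $j\ge p$, the inequalities (\ref{numbers}) give
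\[
v(\varphi_j)>pr_0-pe/q-\Delta\ge\theta+\Delta,
\]
so that $\varphi_j\in\aa$.

By (\ref{trivial}), the maps $\sg\mapsto d_\sg$ and $\sg\mapsto\dta_\sg$ are additive modulo $\aa$. Hence, the polynomial $\Phi(X+Y)-\Phi(X)-\Phi(Y)$ takes values in $\aa$ at all pairs of nodes. By interpolation, its coefficients lie in $\aa$. Thus, $\varphi_j\in\aa$ for $1<j<p$ as well.

We conclude that $\dta_\sg\equiv\varphi_1d_\sg\pmod\aa$ for all $\sg$. In particular, $\varphi_1$ is a unit and
\[
b_1\equiv\varphi_1^{q-1}c_1,\qquad b_p\equiv\varphi_1^{q-p}c_p\pmod\aa.
\]
By (\ref{trivial}), $\varphi_1^q\equiv N_{N/E}(\varphi_1)$ has its class in $R$. The first congruence shows that the class of $\varphi_1$ is a unit of $R$. The second one shows then that the class of $c_p$ belongs to $R$. This is a contradiction.
\end{proof}

It remains to find data satisfying the hypotheses of Proposition \ref{perturb}. Let $\g_0$ be the convex subgroup of $\g$ generated by $e$. There is a unique order-preserving homomorphism $\g_0\to\R$ sending $e$ to $1$. The image of $vK\cap\g_0$ is either dense or cyclic. We call these the \textbf{dense case} and the \textbf{discrete case}, respectively.

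\subsection{The dense case}

\begin{lemma}\label{farexists}
If the Frobenius map of $\oo_K/p\oo_K$ is not onto, then $K$ contains a far element $t$ with $0\le v(t)<e$.
\end{lemma}

\begin{proof}
Take $t_0\in\oo_K$ such that $v(t_0-c^p)<e$ for all $c\in\oo_K$. The interval $[0,e)$ is the union of finitely many intervals $[k\tau,(k+1)\tau)$. Choose $c\in\oo_K$ so that the value of $t=t_0-c^p$ lies in one of them, with $k$ as large as possible.

Suppose $v(t-(c')^p)>v(t)+\tau$ for some $c'\in K$. Then, $c'\in\oo_K$ and $t_0-(c+c')^p\equiv t-(c')^p\pmod p$. Thus, $t_0-(c+c')^p$ has value at least $(k+1)\tau$, against the choice of $k$.
\end{proof}

\begin{lemma}\label{primexists}
If $K$ has a minimal purely wild extension $L_0$ of degree $q$, then there is a primitive pair $(A,\rho)$ of degree $q$ with $v(\rho)\in\g_0$.
\end{lemma}

\begin{proof}
Take $\t\in L_0\setminus K$ of trace zero, and use the notation of Lemma \ref{krasner}. From $q\t=-\sum_\sg\dta_\sg$ we get $0<r(\t)\le ne$. Define
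\[
A=\sum\nolimits_{i=0}^nN_{L_0/K}\left(b_{p^i}/\t^{q-p^i}\right)X^{p^i},
\]
and let $\rho\in E$ be a $(q-1)$-th root of its linear coefficient. Then, $v(\rho)=q\,r(\t)\in\g_0$.

By Lemma \ref{krasner} and (\ref{norm}), $\tilde A$ is integral with separable reduction, and $V(A)$ consists of the classes of the elements $(\dta_\sg/\t)^q$. Hence, $\gal(\kb/L_0)$ acts irreducibly on $V(A)$. This action factors through $\gal(E/K)$.
\end{proof}

\begin{proposition}\label{dense}
In the dense case, suppose that $K$ is not roughly deeply ramified and has a minimal purely wild extension of degree $q$. Then, it has one of degree $q$ with no $p$-generator.
\end{proposition}

\begin{proof}
Since $e$ is not the least positive value, Lemma \ref{farexists} provides a far element $t$. Take $(A,\rho)$ as in Lemma \ref{primexists}, and $m=2p$. By density, there exists $c\in K^*$ such that $a=tc^p$ satisfies the first condition in (\ref{window}). Then, $pU\ge(p+\frac12)e$. By density again, some $\beta\in K^*$ satisfies the second condition. Now apply Proposition \ref{perturb}.
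\end{proof}

\subsection{The discrete case}

Take $\varpi\in K$ such that $v(\varpi)$ is a positive element of $\g_0$ whose image in $\R$ generates the image of $vK\cap\g_0$. The image of $v(\varpi)$ is $1/e_0$ for some positive integer $e_0$. Note that $v(\varpi)$ is not divisible in $vK$ by any prime.

\begin{proposition}\label{discrete}
In the discrete case, for every sufficiently large prime $n$ there is a minimal purely wild extension of $K$ of degree $q=p^n$ with no $p$-generator.
\end{proposition}

\begin{proof}
Let $z=(p-1)e_0$ if $p\nmid e_0$, and $z=(p-1)e_0+1$ otherwise. In both cases, $p\nmid z$. We look for an integer $B$ such that
\[
\left(1+\frac1{2p}\right)e_0<\frac B{q-1}<\left(1+\frac1p\right)e_0,\qquad B\equiv z+p\pmod{p^2},
\]
\[
\frac{q-1}{p-1}\nmid B,\qquad (p-1)B\not\equiv-z\pmod q.
\]
At least $(q-1)e_0/(2p^3)-1$ integers satisfy the first two conditions. Each of the other two excludes at most $e_0+1$ of them. Hence, $B$ exists if $n$ is large.

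Let $A=X^q-\varpi^BX$ and $\rho=\xi^B$, where $\xi^{q-1}=\varpi$. Then, $V(A)=\F_q\cdot\inn\rho$. The polynomial $X^{q-1}-\varpi$ is irreducible over the maximal unramified extension of $K$. Thus, the inertia group acts on $V(A)$ through all $B$-th powers in $\F_q^*$. These powers are not all in $\F_p$ and $n$ is prime, so they generate the field $\F_q$. Therefore, $(A,\rho)$ is primitive.

Take $a=\varpi^B$. It is far because $v(a)\notin pvK$. Let $m,l$ be the integers determined by
\[
ql+mB=(q+1)B-z,\qquad 0\le m<q,
\]
and take $\beta=\varpi^l$. We have $mB\equiv B-z\pmod q$. Our conditions on $B$ imply that $\op{ord}_pm=1$ and $m\ne p$. Finally,
\[
U=\frac B{q-1}\,v(\varpi),\qquad qs=U+z\,v(\varpi),\qquad (p-1)e_0\le z<\frac{(p-1)B}{q-1}.
\]
Hence, all inequalities in (\ref{window}) hold strictly in $\R$, and so they hold in $\g$. Proposition \ref{perturb} ends the proof.
\end{proof}

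\begin{remark}\rm
For $K=\Q_3$ and $n=5$, we may take $z=2$ and $B=284$. Then, $m=78$ and $l=194$. Replacing $X$ with $3X$ and dividing by $3^{243}$, we obtain the polynomial (\ref{example}).
\end{remark}

Theorem \ref{rdr} and Propositions \ref{dense} and \ref{discrete} together prove our main result.

\begin{theorem}\label{main}
Let $(K,v)$ be a Henselian field of characteristic zero and odd residue characteristic $p$. Suppose that $K$ has a minimal purely wild extension of degree at least $p^4$. Then, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] \ Every minimal purely wild extension of $K$ has a $p$-generator.
\item[(b)] \ $K$ is roughly deeply ramified.
\end{enumerate}
If $v$ is discrete, then $K$ has minimal purely wild extensions of arbitrarily large degree, and both conditions fail.
\end{theorem}

\begin{thebibliography}{9}

\bibitem{Dal} C. S. Dalawat, \emph{Wildly primitive extensions}, arXiv:1608.04183.

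\bibitem{DDM} I. Del Corso, R. Dvornicich and M. Monge, \emph{On wild extensions of a $p$-adic field}, J. Number Theory {\bf 174} (2017), 322--342.

\bibitem{EP} A. J. Engler and A. Prestel, \emph{Valued fields}, Springer Monographs in Mathematics, Springer, Berlin, 2005.

\bibitem{Hei} V. Heiermann, \emph{De nouveaux invariants num\'eriques pour les extensions totalement ramifi\'ees de corps locaux}, J. Number Theory {\bf 59} (1996), 159--202.

\bibitem{Kap} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. {\bf 9} (1942), 303--321.

\bibitem{Kadd} F.-V. Kuhlmann, \emph{Additive polynomials and their role in the model theory of valued fields}, in: Logic in Tehran, Lecture Notes in Logic {\bf 26} (2006), 160--203; arXiv:1003.5683.

\bibitem{KPR} F.-V. Kuhlmann, M. Pank and P. Roquette, \emph{Immediate and purely wild extensions of valued fields}, Manuscripta Math. {\bf 55} (1986), 39--67.

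\bibitem{KR} F.-V. Kuhlmann and A. Rzepka, \emph{The valuation theory of deeply ramified fields and its connection with defect extensions}, Trans. Amer. Math. Soc. {\bf 376} (2023), 2693--2738.

\bibitem{MW} R. E. MacKenzie and G. Whaples, \emph{Artin--Schreier equations in characteristic zero}, Amer. J. Math. {\bf 78} (1956), 473--485.

\end{thebibliography}

\end{document}
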